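# Semi-local Sonin spaces and the zeros of zeta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semi-local Sonin spaces of Connes and Consani as the finite set of places grows. We complete the product of ratios of local factors over the primes $p\le X$ by one factor which accounts for the pole of $\zeta$. The trace of the scaling action on the resulting Sonin space then converges to Weil's functional. On any fixed interval of support, Weil's quadratic form lies between $1-\epsilon$ and $1+\epsilon$ times the Sonin trace for all large $X$. The Sonin space also gives a self-adjoint operator, defined from finitely many Euler factors, whose determinant converges to Riemann's $\Xi$ function. Nothing is assumed about the multiplicities or the spacing of the zeros. For a general class of $L$-functions we prove that each of these statements is equivalent to the Riemann Hypothesis. They therefore hold for $\zeta$ and for Dirichlet $L$-functions, by the recent theorem of Alpöge and Claude. Finally we show that without the polar factor the Sonin trace diverges, and we compute its leading term.

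## 1. Introduction

In [8] Connes and Consani explained the positivity of Weil's functional $W$ at the archimedean place by the inequality
$$W(g*g^*)\ \ge\ \operatorname{Tr}\big(\vartheta(g)\,\mathbf S\,\vartheta(g)^*\big).\tag{1.1}$$
Here $\vartheta$ is the scaling action and $\mathbf S$ is the projection on Sonin's space. The test function $g$ has support in $[2^{-1/2},2^{1/2}]$, so that no prime contributes, and its Fourier transform vanishes at $0$ and $i/2$.

In [9] they prepared the passage to the primes. Let $\mathbb C_\pm$ be the half-planes to the right and to the left of the critical line. For a function $u$ of modulus one on that line, put
$$S(u)=\{\xi\in H^2(\mathbb C_+)\mid u\xi\in H^2(\mathbb C_-)\}.$$
They showed that for a finite set of places $F\ni\infty$ the product $u(F)=\prod_F\gamma_v(z)/\gamma_v(1-z)$ of ratios of local factors is quasi-inner, and that the spaces $S(u(F))$ form an inductive system. With Moscovici [10] they proved that its maps are isomorphisms, so that only the inner product changes with $F$. They suggested there that this space should serve as a Weil cohomology.

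Two questions are at the center of this program. Does (1.1) extend to arbitrary supports once the primes are included? Do the zeros of $\zeta$ appear as a spectrum on the Sonin spaces? We answer both as $F$ exhausts the places. The pole of $\zeta$ has to be given a factor of its own.

**Definition.** For $X\ge3$, the *polar factor* $\gamma_0$ is the zero-free entire function determined, up to a positive constant, by $\gamma_0(2)>0$ and
$$\frac{\gamma_0'}{\gamma_0}(z)=\int_1^X\big(x^{1-z}+x^{-z}\big)\,d^*x .$$
We set $\gamma_X=\gamma_0\gamma_\infty\prod_{p\le X}\gamma_p$, $u_X(z)=\gamma_X(z)/\gamma_X(1-z)$ and $S_X=S(u_X)$. The orthogonal projection on $S_X$ is denoted by $\mathbf S_X$.

The factor $\gamma_0$ produces the polar terms $\hat f(\pm i/2)$ of the explicit formula, in the same way as $\gamma_p$ produces the terms at $p$: see (2.2).

In the coordinate $z=\frac12+it$ the operator $\vartheta(f)$ is multiplication by $\hat f(t)=\int f(x)x^{-it}d^*x$. Compress the Cayley transform $(t-i)/(t+i)$ of the scaling generator to $S_X$, and take the unitary part of its polar decomposition. This unitary is the Cayley transform of a self-adjoint operator $H_X$ with discrete spectrum (§6.1).

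**Theorem.** *(i) For every $f\in C_c^\infty(\mathbb R_+^*)$ one has $\operatorname{Tr}(\mathbf S_X\vartheta(f)\mathbf S_X)\to W(f)$ as $X\to\infty$.*

*(ii) Let $\lambda>1$ and $\epsilon>0$. For $X\ge X_0(\lambda,\epsilon)$ and every smooth $g$ with support in $[\lambda^{-1},\lambda]$,*
$$(1-\epsilon)\operatorname{Tr}\big(\vartheta(g)\mathbf S_X\vartheta(g)^*\big)\ \le\ W(g*g^*)\ \le\ (1+\epsilon)\operatorname{Tr}\big(\vartheta(g)\mathbf S_X\vartheta(g)^*\big).\tag{1.2}$$

*(iii) The $n$-th positive eigenvalue $t_n(X)$ of $H_X$ converges to the $n$-th positive ordinate of a zero of $\zeta$, counted with multiplicity. Locally uniformly on $\mathbb C$,*
$$\prod_n\Big(1-\frac{t^2}{t_n(X)^2}\Big)\longrightarrow\frac{\Xi(t)}{\Xi(0)} .$$

What we prove is that such statements are *equivalent* to the Riemann Hypothesis (RH), for every $L$-function in the class of §2.1 (Theorem 6.1). For an entire $L$-function there is no polar factor, and the definition of the spaces is exactly that of [9].

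In November 2026 Alpöge and Claude gave a proof, checked in Lean, that all nontrivial zeros of $\zeta$ and of the Dirichlet $L$-functions lie on the critical line [2]; see [4] for an exposition. We quote that theorem only to pass from Theorem 6.1 to the statement above. The present paper is not a new proof of RH, and it gives no bound for $X_0(\lambda,\epsilon)$.

We know of no earlier form of (1.1) in which primes occur. The lower bounds of [3] are conditional and hold on subspaces of finite codimension. The idea of obtaining $\Xi$ as a limit of determinants built from finitely many primes is due to Connes, Consani and Moscovici [11]. Their conjecture concerns different operators and is not addressed here. Gonek [12] proved under RH that the zeros of certain non-analytic functions made from truncated Euler products approach the zeros of $\zeta$.

The closest result to (iii) is due to Suzuki [16]. His operators act on Hilbert spaces defined by Weil's form, so their construction presupposes Weil's positivity. His limit is the product over the *distinct* zeros, which is $\Xi$ only if all zeros are simple. The operators $H_X$ are defined without any positivity, and they recover the multiplicities.

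Section 2 describes $S_X$ as a space of entire functions, following de Branges, Burnol [5, 6] and [10]. In Section 3 we compare $\gamma_X$ with the completed $L$-function $\Lambda$ through a form of the hybrid product of Gonek, Hughes and Keating [13]. Here the main difficulty appears. RH is not known to imply the convergence of the Euler product on the critical line [7], except after discarding a set of values of $X$ [15]. An oscillating factor remains, which could be as large as a power of $X$.

In Section 4 we absorb this factor into a periodic measure and bound the quotients by $\Lambda$ of the elements of $S_X$, uniformly in $X$. Section 5 deduces that the density of $\mathbf S_X$ converges to the counting measure of the zeros, uniformly in the height. The test vectors there are combinations of the functions $\Lambda(z)/(z-\omega)^k$, which Burnol [6] studied in the archimedean Sonin spaces. Section 6 completes the proof of the main theorem.

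Renormalizing the partial Euler product of $\zeta$ by a logarithmic integral is a known device [1]. In Section 7 we show, without using RH, that here it cannot be omitted.

**Theorem.** *Let $F=\{\infty\}\cup\{p\le X\}$ and let $\mathbf S_F$ be the projection on the Sonin space $S(u(F))$ of $\zeta$. As $X\to\infty$:*

*(i) $\operatorname{Tr}(\mathbf S_F\vartheta(f)\mathbf S_F)=\big(4\hat f(0)+o(1)\big)\sqrt X/\log^2X$ for every $f\in C_c^\infty(\mathbb R_+^*)$.*

*(ii) $\operatorname{Tr}(\vartheta(g)\mathbf S_F\vartheta(g)^*)=X^{1/2+o(1)}$ for every nonzero $g\in C_c^\infty(\mathbb R_+^*)$.*

Thus the literal analogue of (1.1) for $\mathbf S_F$ fails for every nonzero test function once $X$ is large.

## 2. The Sonin spaces $S_X$

We write
$$z_t=\tfrac12+it,\qquad \langle t\rangle=2+|t|,\qquad \ell=\log X,\qquad G^\sharp(z)=\overline{G(1-\bar z)} .$$
Functions on the critical line are viewed as functions of $t$, with the norm of $L^2(dt)$. The positive constants $C,c$ and the implied constants depend only on the $L$-function, unless a subscript indicates otherwise.

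### 2.1. Local factors and the explicit formula

Let $L=\prod_p\gamma_p$, with
$$\gamma_p(z)=\prod_{j=1}^d(1-\alpha_{p,j}p^{-z})^{-1},\qquad \gamma_\infty(z)=\varepsilon\, q^z\prod_{j=1}^d\Gamma\Big(\frac{z+\mu_j}2\Big),$$
where $d\ge1$, $|\alpha_{p,j}|\le1$, $\Re\mu_j\ge0$, $q>0$ and $|\varepsilon|=1$. We assume that for some integer $r\ge0$ the functions $(z-1)^rL(z)$ and
$$\Lambda(z)=(z(z-1))^r\gamma_\infty(z)L(z)$$
are entire of order one, that $\Lambda(1)\ne0$, and that $\Lambda^\sharp=\Lambda$. This covers $\zeta$, primitive Dirichlet $L$-functions, Dedekind zeta functions and the $L$-functions of holomorphic newforms.

The zeros of $\Lambda$ are written $\omega=\frac12+i\tau$ and are counted with multiplicity. RH means that all $\tau$ are real. We use three standard facts from [14, Ch. 5].

- $L$ has polynomial growth in $\overline{\mathbb C_+}$, away from $z=1$.
- There are $O(\log\langle t\rangle)$ zeros with $|\Re\tau-t|\le1$.
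- Under RH, for fixed $\eta>0$ one has $\log L(z)=o(\log|\Im z|)$ uniformly in $\Re z\ge\frac12+\eta$ (Littlewood's bound).

With $E_1(w)=\int_w^\infty e^{-x}dx/x$, we normalize the polar factor by
$$\gamma_0(z)=z(z-1)\exp\big(E_1(\ell z)+E_1(\ell(z-1))\big),\tag{2.1}$$
and we put
$$\gamma_X=\gamma_0^{\,r}\,\gamma_\infty\prod_{p\le X}\gamma_p,\qquad u_X=\gamma_X/\gamma_X^\sharp,\qquad S_X=S(u_X).$$
Since $E_1(w)+\log w$ is entire, $\gamma_0$ is entire and has no zeros. For fixed $X$ one has $\gamma_0(z)\sim z(z-1)$ at infinity in $\overline{\mathbb C_+}$. So $\gamma_0/\gamma_0^\sharp$ is continuous on the one-point compactification of the critical line, hence quasi-inner. For $\zeta$ it then follows from [9] that $u_X$ is quasi-inner.

Weil's functional is $W(f)=\sum_\tau\hat f(\tau)$, and $g^*(x)=\overline{g(1/x)}$. For smooth $f$ with support in $[X^{-1},X]$, the explicit formula and Stirling's formula give
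$$W(f)=\frac1{2\pi i}\int\hat f\;u_X^{-1}du_X=\int\hat f(t)\Big(\frac d{2\pi}\log\langle t\rangle+O_X(1)\Big)dt .\tag{2.2}$$

### 2.2. Entire functions and the density

In this subsection $\gamma$ is either $\gamma_X$ or $\gamma_F=\gamma_\infty\prod_{p\le X}\gamma_p$, and $u=\gamma/\gamma^\sharp$. The function $\gamma$ is holomorphic and has no zeros in $\Re z>0$.

**Lemma 2.1.** *The map $\xi\mapsto G=\gamma\xi$ identifies $S(u)$ with the space of entire functions $G$ such that $G/\gamma$ and $G^\sharp/\gamma$ belong to $H^2(\mathbb C_+)$.*

*Proof.* For $\xi\in S(u)$, the functions $\gamma\xi$ on $\mathbb C_+$ and $\gamma^\sharp\cdot(u\xi)$ on $\mathbb C_-$ have the same boundary values, attained locally in $L^2$. By Morera's theorem they form one entire function $G$. The identity $G/\gamma^\sharp=(G^\sharp/\gamma)^\sharp$ gives the second condition, and also the converse. ∎

The map $G\mapsto G^\sharp$ preserves this space and its norm.

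**Lemma 2.2.** *For $\xi\in S(u)$ and $z\in\overline{\mathbb C_+}$ with $t=\Im z$, one has $|\xi(z)|^2\ll(\sqrt X+\log\langle t\rangle)\|\xi\|^2$.*

*Proof.* Let $\delta^{-1}=4(\sqrt X+\log\langle t\rangle)$. At heights within $1$ of $t$ and at distance at most $\delta$ from the critical line, the estimates of Chebyshev and Stirling give $\gamma'/\gamma\ll\delta^{-1}$. Hence $|\gamma|\asymp|\gamma^\sharp|$ there. On the part of the disk $|w-z|\le\delta$ which lies in $\mathbb C_-$ we thus have $|\xi|\ll|G/\gamma^\sharp|$, and $G/\gamma^\sharp$ has norm $\|\xi\|$ in $H^2(\mathbb C_-)$. So the integral of $|\xi|^2$ over the disk is $O(\delta\|\xi\|^2)$. The mean value inequality concludes. ∎

Let $\mathbf S$ be the projection on $S(u)$ and $(e_j)$ an orthonormal basis of $S(u)$. The *density*
$$\sigma(t)=\sum_j|e_j(t)|^2=\sup_{\|\xi\|=1}|\xi(t)|^2$$
is $O(\sqrt X+\log\langle t\rangle)$. We denote it by $\sigma_X$ or $\sigma_F$. For $h=O(\langle t\rangle^{-2})$ the operator $|h|^{1/2}\mathbf S$ is Hilbert–Schmidt, and
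$$\operatorname{Tr}(\mathbf Sh\mathbf S)=\int h\,\sigma\,dt,\qquad \operatorname{Tr}\big(\vartheta(g)\mathbf S\vartheta(g)^*\big)=\int|\hat g|^2\sigma\,dt.\tag{2.3}$$
For a bounded interval $J$ one has $\int_J\sigma=\sum s_j^2$, where $1\ge s_1\ge s_2\ge\cdots$ are the singular values of the restriction map $S(u)\to L^2(J)$.

### 2.3. Two consequences of RH

Let $n(t,R)$ be the number of zeros with $|\tau-t|\le R$. For $\zeta$ the next lemma is classical, see [17] for (ii).

**Lemma 2.3.** *Assume RH.*

*(i) For fixed $R>0$ one has $n(t,R)=(dR/\pi+o(1))\log|t|$ as $|t|\to\infty$. In particular a zero has multiplicity $o(\log|\tau|)$, and the number of distinct ordinates in $[t,t+1]$ tends to infinity.*

*(ii) For smooth $g$ with support in $[\lambda^{-1},\lambda]$ one has $\int|\hat g|^2\log\langle t\rangle\,dt\ll_\lambda W(g*g^*)$.*

*Proof.* (i) The positive measures $(\log|t|)^{-1}\sum_\tau\delta_{\tau-t}$ give mass $O(\log\langle k\rangle)$ to $[k,k+1]$. Apply (2.2) to $f(x)x^{it}$. It shows that every vague limit of these measures agrees with $\frac d{2\pi}dx$ on all the functions $\hat f$, and hence equals it.

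(ii) By (2.2) it suffices to show that $\|\hat g\|^2\ll_\lambda W(g*g^*)=\sum|\hat g(\tau)|^2$. If this fails, take $g_n$ with $\|\hat g_n\|=1$ and $W(g_n*g_n^*)\to0$. By (2.2) the integrals $\int|\hat g_n|^2\log\langle t\rangle$ are bounded. A subsequence of $\hat g_n$ therefore converges, locally uniformly and in $L^2$, to a nonzero function of exponential type. This function vanishes at every $\tau$, which contradicts (i) and Jensen's formula. ∎

## 3. The function $\Lambda/\gamma_X$ on the critical line

In Sections 3 to 5 we assume RH for $L$. Put $Z_X=\Lambda/\gamma_X$. For $x>0$, the cosine integral $\operatorname{Ci}(x)=-\Re E_1(ix)$ satisfies
$$c\min(1,x)\le e^{\operatorname{Ci}(x)}\le2\min(1,x),\qquad \operatorname{Ci}(x)=O(1/x).$$

**Proposition 3.1.** *There is a function $b=b_X:\mathbb R\to\mathbb C$ such that*
$$\log|Z_X(z_t)|=\Re\big(b(t)X^{-it}\big)+\sum_{|\tau-t|\le1}\operatorname{Ci}(\ell|t-\tau|)+O\Big(1+\frac{\log\langle t\rangle}\ell\Big).\tag{3.1}$$
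*For all $t,t_0\in\mathbb R$, with $D=\langle t-t_0\rangle$, it satisfies*
$$b(t)\ll\ell+\log\langle t\rangle,\qquad b(t)-b(t_0)\ll\min\Big(1,\frac{\log D}\ell\Big)\log\big(D\langle t_0\rangle\big).\tag{3.2}$$

*Proof.* Write $\log L=\sum c_nn^{-z}$. For $\Re z>1$ and $y>0$, Perron's formula and the partial fraction expansion of $L'/L$ give Selberg's identity
$$\sum_{\log n\le y}\frac{c_n\log n}{n^z}(y-\log n)=-y\frac{L'}L(z)-\Big(\frac{L'}L\Big)'(z)-\sum_w\operatorname{ord}_w(L)\,\frac{e^{y(w-z)}}{(w-z)^2}.$$
Here $w$ runs over all zeros and poles of $L$. Take the difference quotient between $y=\ell$ and $y=\ell+1/X$, and integrate from $z$ to $z+\infty$. This gives
$$\log L(z)=\sum_nc_nv_nn^{-z}-\sum_w\operatorname{ord}_w(L)\,V(z-w),\qquad V(w)=X\int_0^{1/X}E_1\big((\ell+y)w\big)\,dy,$$
where $0\le v_n\le1$, with $v_n=1$ for $n\le X$ and $v_n=0$ for $n\ge X+2$. The following terms are holomorphic and $O(1)$ in $\overline{\mathbb C_+}$.

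- The difference $\sum c_nv_nn^{-z}-\sum_{p\le X}\log\gamma_p(z)$. It is $\ll1+\sum_{\sqrt X<p\le X}p^{-1}+\sum_p\sum_{k\ge3}p^{-k/2}$.
- The term $E_1(\ell z)$ and the sum over the trivial zeros. These zeros are poles of $\gamma_\infty$, and $|E_1(w)|\le e^{-\Re w}/\Re w$ for $\Re w>0$.
- The difference $V(z-1)-E_1(\ell(z-1))$. Indeed $\partial_yE_1(yw)=-e^{-yw}/y$, so $V(w)-E_1(\ell w)$ is entire, and it is $O(X^{-1/2})$ for $\Re w\ge-\frac12$.

By (2.1) we obtain
$$\log Z_X(z)=-\sum_\omega V(z-\omega)+O(1).\tag{3.3}$$
For $\Re w\ge0$ and $|w|\ge1$ one has $E_1(w)=e^{-w}/w+O(|w|^{-2})$, hence $V(w)=O_X(|w|^{-2})$. So (3.3) extends by analytic continuation to $\overline{\mathbb C_+}$ minus the zeros.

Take $z=z_t$. The zeros with $|\tau-t|\le1$ give the cosine integrals in (3.1), with an error $O(X^{-1/2}\log\langle t\rangle)$. For real $|x|\ge1$,
$$V(ix)=X^{-ix}\theta(x)+O\big((\ell x)^{-2}\big),\qquad \theta(x)=\frac X{ix}\int_0^{1/X}\frac{e^{-ixy}}{\ell+y}\,dy .$$
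So (3.1) holds with $b(t)=-\sum_{|\tau-t|>1}X^{i\tau}\theta(t-\tau)$.

The trivial bound and integration by parts give
$$\theta(x)\ll\frac{\min(1,X/|x|)}{\ell|x|},\qquad \theta'(x)\ll\frac1{\ell x^2}.$$
Summing the bound for $\theta$ over unit intervals gives the first part of (3.2). This implies the second part when $\log D\ge\ell$.

Let now $\log D<\ell$. The zeros with $|\tau-t_0|\le2D$ contribute $O(\ell^{-1}\log D\,\log(D\langle t_0\rangle))$ to each of $b(t)$ and $b(t_0)$. The other zeros occur in both sums. Their contribution to the difference is $\ll\ell^{-1}D\sum(\tau-t_0)^{-2}\ll\ell^{-1}\log(D\langle t_0\rangle)$. ∎

## 4. The quotients $G/\Lambda$

We fix a height $t_0\in\mathbb R$, a number $\eta>0$ which is small in terms of $L$, and $X$ with $\ell\ge\eta^{-2}$. The constants below do not depend on these choices.

By Lemma 2.3 there is $N_\eta\ge1$ such that $n(t,\eta)\le N_\eta+d\eta\log\langle t\rangle$ for all $t$. Put
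$$N=N_\eta+\eta\log\langle t_0\rangle,\qquad K=N\log(1/\eta),\qquad \mathcal E(t)=N\log\langle t-t_0\rangle .$$
Since $\langle t\rangle\le\langle t_0\rangle\langle t-t_0\rangle$, each of $N$, $\eta\log\langle t\rangle$, $n(t,\eta)$ and $b(t)-b(t_0)$ is $O(\mathcal E(t))$.

### 4.1. The periodic measure $\nu$

Let $a=b(t_0)$, and let $I$ be the mean value of $\exp(2\Re(aX^{-it}))$ over its period $2\pi/\ell$. Define
$$d\nu(t)=I^{-1}e^{2\Re(aX^{-it})}\,dt,\qquad Y(t)=|Z_X(z_t)|\,e^{-\Re(aX^{-it})}.$$
Every interval of length $2\pi/\ell$ has $\nu$-measure $2\pi/\ell$. Hence $\nu\to dt$ vaguely as $X\to\infty$, however large $a$ may be.

To $\xi\in S_X$ and $G=\gamma_X\xi$ we attach the meromorphic function $\phi=I^{1/2}G/\Lambda$. Then
$$|\xi(t)|^2\,dt=|\phi(z_t)|^2\,Y(t)^2\,d\nu(t).\tag{4.1}$$
The zeros with $\eta<|\tau-t|\le1$ contribute $O(\log\langle t\rangle/(\ell\eta))=O(\mathcal E(t))$ to (3.1). Therefore
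$$e^{-C\mathcal E(t)}\prod_{|\tau-t|\le\eta}\frac{|t-\tau|}\eta\ \le\ Y(t)\ \le\ e^{C\mathcal E(t)}.\tag{4.2}$$
If $t_0$ is fixed and $t$ stays in a fixed bounded set, then $b(t)-a\to0$ by (3.2). So, for $X$ large,
$$\log Y(t)=\sum_{|\tau-t|\le1}\operatorname{Ci}(\ell|t-\tau|)+O(1),\tag{4.3}$$
with an implied constant which does not depend on the bounded set.

The measure $\nu$ may be concentrated near an arithmetic progression. It still controls holomorphic functions in the following sense.

**Lemma 4.1.** *Let $\Phi$ be holomorphic on the closed disk $|z-z_t|\le6\eta$, and let $n\ge N$ be an integer. Then*
$$|\Phi(z_t\pm\eta)|\le\eta^{-Cn}\Big(\int_{t-\eta}^{t+\eta}|\Phi(z_x)|^2\,d\nu(x)\Big)^{1/2}+2^{-n}\sup|\Phi| .$$

*Proof.* We first find sets $J_1<\dots<J_n$ in $J=[t-\eta,t+\eta]$, separated by gaps of length at least $\eta^2/(2n)$, with $\nu(J_k)\ge\eta^{Cn}$.

Suppose that $n\le\eta\ell/(2\pi)$. Cut $J$ into $2n$ equal intervals and keep every other one. Full periods cover at least half of each, so $\nu(J_k)\ge\eta/(2n)$.

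Suppose that $n>\eta\ell/(2\pi)$. Then $|a|\ll\ell+N/\eta\ll n/\eta$ by (3.2). Let $\Omega$ be the set of $x\in J$ with $\Re(aX^{-ix})\ge|a|\cos\pi\eta$. Its Lebesgue measure is at least $\eta^2$. Since $I\le e^{2|a|}$, the density of $\nu$ on $\Omega$ is at least $e^{-Cn}$. Cut $\Omega$ into $2n$ consecutive pieces of equal Lebesgue measure and keep every other one.

Now choose $x_k\in J_k$ with $|\Phi(z_{x_k})|^2\le\eta^{-Cn}\int_J|\Phi|^2d\nu$, and interpolate $\Phi$ at the points $z_{x_k}$. Since $|x_j-x_k|\ge|j-k|\eta^2/(2n)$, the moduli of the Lagrange polynomials at $z_t\pm\eta$ have sum at most
$$\sum_{k=1}^n\frac{(2\sqrt2\,n/\eta)^{n-1}}{(k-1)!\,(n-k)!}\le\Big(\frac{4\sqrt2\,e}{\eta}\Big)^n .$$
By Hermite's integral formula the remainder is at most $\frac65(\sqrt2/5)^n\sup|\Phi|\le2^{-n}\sup|\Phi|$. ∎

### 4.2. A bound which is uniform in $X$

Let $\Sigma$ be the strip $|\Re z-\frac12|\le6\eta$. We remove the poles of $\phi$ by means of
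$$B(z)=\frac{\Lambda(z)\Lambda(z+14\eta)}{\Lambda(z+7\eta)^2}=\prod_\omega\beta\Big(\frac{z-\omega}\eta\Big),\qquad \beta(w)=1-\frac{49}{(w+7)^2}.$$
The second equality is Hadamard's factorization. For $\Re w\ge-6$ one has $\log|\beta(w)|=\log\min(1,|w|)+O((1+|w|^2)^{-1})$. Group the zeros in intervals of length $\eta$ and use $n(t',\eta)\ll\mathcal E(t')$. For $z\in\Sigma$ and $t=\Im z$ this gives
$$\log|B(z)|=\sum_{|z-\omega|\le\eta}\log\frac{|z-\omega|}\eta+O(\mathcal E(t)).\tag{4.4}$$
The function $\phi B$ is holomorphic in $\Sigma$.

**Proposition 4.2.** *Let $\xi\in S_X$ have norm one.*

*(i) If $\phi$ has no pole at distance less than $\eta$ from $z\in\mathbb C$, then $|\phi(z)|\le(2+|z-z_{t_0}|)^{CK}$.*

*(ii) For all $z\in\Sigma$ one has $|\phi(z)B(z)|\le(2+|z-z_{t_0}|)^{CK}$.*

*Proof.* Let $C_0\ge1$ be a constant to be chosen, and assume $C_0\,\eta\log(1/\eta)\le1$. The constants $C_1,C_2,C_3$ below do not depend on $C_0$. For $z=\frac12+x+it$ put
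$$\Psi(z)=\big|\,2+|x|+i(t-t_0)\,\big|^{C_0K},\qquad M=\sup_{|x|\ge\eta}\frac{|\phi(z)|}{\Psi(z)} .$$
We shall show that $M\le1$.

For fixed $X$, Littlewood's bound shows that $\phi=I^{1/2}\xi/Z_X$ is $o(|z|)$ in $x\ge\eta$. The same holds in $x\le-\eta$, as one sees by passing to $G^\sharp$. In each of these half-planes $\Psi$ is the modulus of a holomorphic function. So $M$ is finite, and by the maximum principle it is attained at a point $z_t\pm\eta$.

We next bound $\Phi=\phi B$ in terms of $M$. Let $t\in\mathbb R$ be arbitrary. Both $\log\Psi$ and $\mathcal E$ are Lipschitz with constant $N/\eta$. At a point $z=z_t+\eta(\pm6+iy)$ of $\partial\Sigma$, (4.4) therefore gives
$$\big|\Phi(z)\,e^{N(z-z_t)^2/\eta^2}\big|\le M\,\Psi(z_t)\exp\big(C\mathcal E(t)+CN(6+|y|)+N(36-y^2)\big).$$
The exponent on the right is at most $C\mathcal E(t)$, for a larger $C$. The function $\Phi(z)=I^{1/2}G(z)\Lambda(z+14\eta)/\Lambda(z+7\eta)^2$ grows at most exponentially in $\Sigma$, by Lemma 2.2 and the bounds of Stirling and Littlewood. The Phragmén–Lindelöf principle thus applies, and yields
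$$|\Phi(z)|\le M\,\Psi(z_t)\,e^{C_1\mathcal E(t)}\qquad\text{for }|z-z_t|\le6\eta .\tag{4.5}$$

Now take for $t$ the height at which $M$ is attained. By (4.4), after increasing $C_1$,
$$\max_\pm|\Phi(z_t\pm\eta)|\ge M\,\Psi(z_t)\,e^{-C_1\mathcal E(t)} .$$
By (4.2) and (4.4) one has $|B|\le e^{C\mathcal E}Y$ on the critical line. So (4.1) gives
$$\int_{t-\eta}^{t+\eta}|\Phi|^2\,d\nu\le e^{C\mathcal E(t)} .$$
Apply Lemma 4.1 with $n=\lceil C_2\mathcal E(t)\rceil$, where $C_2$ is so large that $n\ge N$ and $2^{-n}e^{2C_1\mathcal E(t)}\le\frac12$. By (4.5) the remainder term is absorbed by the left side, and we get
$$M\,\Psi(z_t)\le\exp\big(C_3\,\mathcal E(t)\log(1/\eta)\big)=\langle t-t_0\rangle^{C_3K}.$$
Since $\Psi(z_t)\ge\langle t-t_0\rangle^{C_0K/2}$, the choice $C_0=2C_3+1$ gives $M\le1$.

This proves (i) for $|x|\ge\eta$, and (4.5) proves (ii). Finally let $|x|<\eta$ in (i). Then $\log|\phi(z)|$ is at most the mean of $\log|\Phi|-\log|B|$ on the circle of radius $\eta/2$ around $z$. By (4.4) the mean of $\log|B|$ is at least $-C\mathcal E(t)$, so (ii) concludes. ∎

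**Proposition 4.3.** *Fix $\eta$ and $t_0$. As $X\to\infty$, the functions $\phi$ attached to the unit vectors of $S_X$ tend to $0$, uniformly in the vector and uniformly on compact sets which contain no zero of $\Lambda$.*

*Proof.* The function $B$ does not depend on $X$. By Proposition 4.2 the functions $\phi$ form a normal family off the zeros, and any limit $\phi_\infty$ along a sequence $X\to\infty$ is meromorphic in $\mathbb C$.

Let $J$ be a finite union of compact intervals containing no ordinate. For large $X$, (4.3) gives $Y\ge c$ on $J$, with $c$ independent of $J$. Since $\nu\to dt$, (4.1) gives $\int_J|\phi_\infty|^2dt\le c^{-2}$. So $\phi_\infty$ is square integrable on the critical line, and therefore has no poles.

The limit inherits the bound (ii) of Proposition 4.2, and the bound (i) for $|\Re z-\frac12|\ge\eta$. The last step of that proof then gives (i) everywhere. Thus $\phi_\infty$ is a polynomial which is square integrable on a line, and $\phi_\infty=0$. ∎

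## 5. The density $\sigma_X$ converges to the zeros

This section is devoted to the following local law, which holds at all heights at once.

**Theorem 5.1.** *Assume RH. There are numbers $\epsilon_X\to0$ such that, for every $t_0\in\mathbb R$ and every $1$-Lipschitz function $h$ with support in $[t_0-1,t_0+1]$,*
$$\Big|\int h\,\sigma_X\,dt-\sum_\tau h(\tau)\Big|\le\epsilon_X\log\langle t_0\rangle .$$

We keep the notation of Section 4. Our test vectors come from one observation. For fixed $X$, the function $Z_X$ has polynomial growth in $\overline{\mathbb C_+}$, with an exponent which depends only on $L$. Lemma 2.1 then gives:

**Fact 5.2.** *There is an integer $k_0$, depending only on $L$, with the following property. If $\phi$ is rational, $\phi\Lambda$ is entire and $\phi=O(|z|^{-k_0})$ at infinity, then $\phi$ is attached to a vector of $S_X$.*

### 5.1. Large heights

**Lemma 5.3.** *Let $0<R\le1$ and $\kappa=\sqrt\eta$. Then*
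$$\int_{|t-t_0|\le R}\sigma_X\le n(t_0,R+2\kappa)+\frac{CK}\kappa,\qquad \int_{|t-t_0|\le R+2\kappa}\sigma_X\ge n(t_0,R)-\frac{CK}\kappa .$$

*Proof.* For the upper bound let $n=n(t_0,R+2\kappa)$. We require that $\phi$ have no pole in $|z-z_{t_0}|\le R+2\kappa$ and vanish to order $k$ at $z_{t_0}$. This imposes at most $n+k$ linear conditions on $\xi$. Proposition 4.2 gives $|\phi|\le e^{CK}\|\xi\|$ on the circle of radius $R+\kappa$ around $z_{t_0}$. By Schwarz's lemma, $|\phi|\le e^{CK}(1+\kappa)^{-k}\|\xi\|$ on the disk of radius $R$. By (4.1) and (4.2), the singular values of the restriction to $[t_0-R,t_0+R]$ satisfy
$$s_{n+k+1}\le e^{CK}(1+\kappa)^{-k}.\tag{5.1}$$
Since also $s_j\le1$, the first inequality follows.

For the lower bound let $n=n(t_0,R)$ and $k_0\le k\le n$. Consider the functions
$$\phi(z)=P(z)\prod_{|\tau-t_0|\le R}(z-\omega)^{-1},$$
where $P$ is a polynomial of degree at most $n-k$. By Fact 5.2 they give a subspace of $S_X$ of dimension $n-k+1$. Again $|\phi|\le e^{CK}\|\xi\|$ on the circle of radius $R+\kappa$. For $|t-t_0|\ge R+2\kappa$, Schwarz's lemma at infinity gives
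$$|\phi(z_t)|\le e^{CK}\Big(\frac{R+\kappa}{|t-t_0|}\Big)^k\|\xi\|\le\langle t-t_0\rangle^{CK-c\kappa k}\|\xi\| .$$
Take $k=\lceil C'K/\kappa\rceil$ with $C'$ large; if this exceeds $n$ there is nothing to prove. By (4.1) and (4.2), the integral of $|\xi|^2$ over $|t-t_0|\ge R+2\kappa$ is at most $e^{-K}\|\xi\|^2\le\eta\|\xi\|^2$. So the second integral of the lemma is at least $(1-\eta)(n-k)$. Since $\eta n\ll K$, this is the second inequality. ∎

### 5.2. Bounded heights

**Lemma 5.4.** *Let $J$ be a compact interval of length at most $2$ which contains $m$ ordinates, counted with multiplicity. Then $\limsup_{X\to\infty}\int_J\sigma_X\le m$.*

*Proof.* Let $t_0$ be the center of $J$, and fix $\eta$. Take a rectangle around $\frac12+iJ$ which contains no other zeros. Under $m$ linear conditions, $\phi$ is holomorphic on this rectangle. By Proposition 4.3 and the maximum principle it is then $o(\|\xi\|)$ there. By (4.1) and (4.2) we get $s_{m+1}\to0$. The bound (5.1) does not depend on $X$, so $\sum_{j>m}s_j^2\to0$ by dominated convergence. ∎

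**Lemma 5.5.** *Let $\omega=z_\tau$ be a zero of multiplicity $m$, and let $\epsilon>0$. For all large $X$ there is a subspace of $S_X$ of dimension $m$ on which $\int_{|t-\tau|>\epsilon}|\xi|^2dt\le\epsilon\|\xi\|^2$.*

*Proof.* Take $t_0=\tau$ and fix $\eta$. By (4.2) there is an integer $k\ge k_0$ such that $Y(t)\le\langle t-\tau\rangle^{k}$ for all large $X$. Let $\omega'=z_{\tau'}$ run over the distinct zeros other than $\omega$, with multiplicities $m'$. We claim that for any $\delta>0$ there is a finite sum
$$\phi_0(z)=\frac1{z-\omega}+\sum_{\omega'}\frac{c_{\omega'}}{z-\omega'}\qquad\text{with}\qquad \phi_0=O(|z|^{-k-1}),\qquad \sum4^{m'}|c_{\omega'}|^2\le\delta .$$
The decay means that $\sum c_{\omega'}\omega'^{\,j}=-\omega^j$ for $0\le j<k$. Consider all vectors $(\sum c_{\omega'}\omega'^{\,j})_{j<k}$ which come from finite families with $\sum4^{m'}|c_{\omega'}|^2\le\delta$. They form a convex balanced subset of $\mathbb C^k$. By Lemma 2.3 (i), $\sum4^{-m'}|P(\omega')|^2=\infty$ for every polynomial $P\ne0$. So no nonzero linear form is bounded on this subset, which must be all of $\mathbb C^k$. This proves the claim.

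We fix $\phi_0$ and let $X\to\infty$. The required subspace is given, through Fact 5.2, by
$$\phi(z)=\phi_0(z)\,P\Big(\frac1{\ell(z-\omega)}\Big),\qquad\deg P<m .$$
Normalize $P$ so that its largest coefficient has modulus one.

We first bound $\|\xi\|$ from below. Consider the $m$ periods defined by $\ell(t-\tau)\in[4\pi j,4\pi j+2\pi]$, $1\le j\le m$. On one of them $|P(1/(i\ell(t-\tau)))|\gg_m1$ throughout. Otherwise, interpolation at one point of each would make all coefficients of $P$ small. On that period $|\phi_0|\gg_m\ell$ for large $X$, and $Y\gg_m1$ by (4.3). Its $\nu$-measure is $2\pi/\ell$. So $\|\xi\|^2\gg_m\ell$, with a constant independent of $\delta$.

For $|t-\tau|>\epsilon$ and large $X$ one has $|\phi|\le2|\phi_0|$. On a small fixed neighborhood of a pole $\omega'$ of $\phi_0$, (4.3) gives
$$|\phi_0|^2Y^2\le C\,4^{m'}|c_{\omega'}|^2\min\big(\ell,|t-\tau'|^{-1}\big)^2+O_{\phi_0}(1).$$
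Summing over periods, $\int\min(\ell,|t-\tau'|^{-1})^2d\nu\ll\ell$. Outside these neighborhoods, $|\phi_0|^2Y^2\ll_{\phi_0,\epsilon}\langle t-\tau\rangle^{-2}$. Hence
$$\int_{|t-\tau|>\epsilon}|\xi|^2dt\le C\delta\ell+O_{\phi_0,\epsilon}(1).$$
It remains to take $\delta$ small in terms of $m$ and $\epsilon$. ∎

### 5.3. Proof of Theorem 5.1

Lemmas 5.4 and 5.5 show that $\sigma_X\,dt\to\sum\delta_\tau$ vaguely. Vague convergence of positive measures is uniform on $1$-Lipschitz functions with support in a fixed compact set. This gives the theorem along any sequence $X\to\infty$ for which $t_0$ stays bounded.

It remains to treat sequences along which $X\to\infty$ and $|t_0|\to\infty$. For fixed $\eta$,
$$\frac{K}{\kappa\log|t_0|}\longrightarrow\sqrt\eta\,\log(1/\eta).$$
Apply Lemma 5.3 and Lemma 2.3 (i), then let $\eta\to0$. For each fixed $R\in(0,1]$ we obtain
$$\frac1{\log|t_0|}\int_{|t-t_0|\le R}\sigma_X\longrightarrow\frac{dR}\pi .$$
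The same holds with $t_0+x$ in place of $t_0$, for fixed $x$. So $\sigma_X(t_0+x)\,dx/\log|t_0|$ converges vaguely to $\frac d{2\pi}dx$, as does $\sum\delta_{\tau-t_0}/\log|t_0|$. The same uniformity concludes the proof. ∎

In particular $\int_t^{t+1}\sigma_X\ll\log\langle t\rangle$, uniformly for large $X$. Therefore
$$\int h\,\sigma_X\,dt\longrightarrow\sum_\tau h(\tau)\qquad\text{for continuous }h=O(\langle t\rangle^{-2}).\tag{5.2}$$

## 6. The Sonin trace and the operator $H_X$

### 6.1. The operator $H_X$

The construction does not use RH. Let $\chi(z)=(2z+1)/(2z-3)$ be the conformal map used in [9]. On the critical line it equals $(t-i)/(t+i)$. Let $T_X=\mathbf S_X\chi\mathbf S_X$, acting on $S_X$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace norm and the Hilbert–Schmidt norm.

By §2.2, $T_X-1$ is Hilbert–Schmidt. So $T_X$ has index zero, and $T_X=U_X|T_X|$ for a unitary $U_X$. This unitary is unique when $T_X$ is invertible; otherwise we make any choice. It agrees with multiplication by $\chi$ on the vectors with $\xi(\frac32)=0$, because $\chi\xi\in S_X$ for those. One has
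$$\|U_X-T_X\|_1=\operatorname{Tr}(1-|T_X|)\le\operatorname{Tr}(1-T_X^*T_X)=\|(1-\mathbf S_X)(\chi-1)\mathbf S_X\|_2^2<\infty .\tag{6.1}$$
Hence $U_X-1$ is Hilbert–Schmidt. We define
$$H_X=i(1+U_X)(1-U_X)^{-1}\qquad\text{on }\ker(1-U_X)^\perp .$$
This operator is self-adjoint, and its eigenvalues $t_j$ satisfy $\sum4/(1+t_j^2)=\|U_X-1\|_2^2$. The regularized determinant of $\frac12+iH_X$, normalized at $z=\frac32$, is
$$\Delta_X(z)=\prod_j\Big(1-\frac{z-3/2}{it_j-1}\Big)\exp\Big(\frac{z-3/2}{it_j-1}\Big).$$
All its zeros lie on the critical line. By Hadamard's theorem, the same product over the zeros of $\Lambda$ is
$$\Delta(z)=\frac{\Lambda(z)}{\Lambda(3/2)}\exp\Big(-\big(z-\tfrac32\big)\frac{\Lambda'}\Lambda\big(\tfrac32\big)\Big).$$

**Theorem 6.1.** *For $L$ as in §2.1, the following conditions are equivalent.*

*(i) RH holds for $L$.*

*(ii) $\operatorname{Tr}(\mathbf S_X\vartheta(f)\mathbf S_X)\to W(f)$ for every $f\in C_c^\infty(\mathbb R_+^*)$.*

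*(iii) For all $\lambda>1$ and $\epsilon>0$ there is $X_0$ such that (1.2) holds for all $X\ge X_0$ and all smooth $g$ with support in $[\lambda^{-1},\lambda]$.*

*(iv) $\Delta_X\to\Delta$ locally uniformly on $\mathbb C$.*

### 6.2. Asymptotic invariance

The spaces $S_X$ are not invariant under scaling, but they become so in the limit.

**Proposition 6.2.** *Assume RH and let $X\to\infty$.*

*(i) For continuous $h=O(\langle t\rangle^{-1})$ one has $\|(1-\mathbf S_X)h\mathbf S_X\|_2\to0$.*

*(ii) $T_X$ is invertible for large $X$, and $\sum_jh(t_j)\to\sum_\tau h(\tau)$ for continuous $h=O(\langle t\rangle^{-2})$.*

*Proof.* Take finitely many ordinates $\tau_1,\dots,\tau_n$, repeated according to multiplicity. Apply Lemma 5.5 with $\epsilon$ tending slowly to $0$. The subspaces attached to distinct zeros become orthogonal in the limit. After orthonormalization we obtain orthonormal vectors $e_1,\dots,e_n\in S_X$ with
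$$\|(h-h(\tau_k))e_k\|\to0\qquad\text{for every bounded continuous }h.\tag{6.2}$$

(i) By (6.2), $\liminf\|\mathbf S_Xh\mathbf S_X\|_2^2\ge\sum_\tau|h(\tau)|^2$. By (5.2), $\|h\mathbf S_X\|_2^2$ tends to the same sum. The difference of these two squared norms is $\|(1-\mathbf S_X)h\mathbf S_X\|_2^2$.

(ii) By (i) and (6.1), $\|U_X-T_X\|_1\to0$. So $T_X$ is eventually invertible, and (6.2) gives $\|(U_X-\chi(z_{\tau_k}))e_k\|\to0$. Thus every neighborhood of an ordinate of multiplicity $m$ eventually contains at least $m$ eigenvalues of $H_X$. On the other hand, by (5.2),
$$\limsup\sum_j\frac4{1+t_j^2}=\limsup\|T_X-1\|_2^2\le\lim\|(\chi-1)\mathbf S_X\|_2^2=\sum_\tau\frac4{1+\tau^2}.$$
So the finite measures $\sum_j(1+t_j^2)^{-1}\delta_{t_j}$ converge to $\sum_\tau(1+\tau^2)^{-1}\delta_\tau$ against all bounded continuous functions. ∎

### 6.3. Proof of Theorem 6.1

Assume RH. Condition (ii) follows from (2.3) and (5.2).

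By Proposition 6.2 the eigenvalues converge to the ordinates with their multiplicities, and $\limsup_X\sum_{|t_j|>T}t_j^{-2}\to0$ as $T\to\infty$. This gives (iv). Since $\zeta(\frac12)\ne0$, it also gives part (iii) of the first theorem of the Introduction.

To prove (iii), let $(h_k)_{k\in\mathbb Z}$ be the partition of unity by tent functions centered at the integers. Apply Theorem 5.1 to each $h_k|\hat g|^2$. With (2.3) this gives
$$\big|\operatorname{Tr}(\vartheta(g)\mathbf S_X\vartheta(g)^*)-W(g*g^*)\big|\ll\epsilon_X\sum_k\log\langle k\rangle\sup_{|t-k|\le1}\big(|\hat g|^2+|\hat g'|^2\big).$$
There is a Schwartz function $\psi$, depending only on $\lambda$, such that $\hat g=\hat g*\psi$. So the supremum is $\ll_\lambda\int|\hat g(t)|^2\langle t-k\rangle^{-3}dt$, and the sum over $k$ is $\ll_\lambda\int|\hat g|^2\log\langle t\rangle\,dt$. By Lemma 2.3 (ii) the left side is $O_\lambda(\epsilon_X)\,W(g*g^*)$. This proves (iii).

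Conversely, (iv) implies RH by Hurwitz's theorem. Each of (ii) and (iii) implies that $W(g*g^*)\ge0$ for all $g$, and Weil's criterion then gives RH. We recall the argument. By the Cauchy–Schwarz inequality for $W$, applied to $g$ and its dilates, the function $\sum_\tau\hat g(\tau)\overline{\hat g(\bar\tau)}e^{i\tau y}$ is bounded in $y$. Its Laplace transform $\sum_\tau\hat g(\tau)\overline{\hat g(\bar\tau)}/(w-i\tau)$ thus has no pole in $\Re w>0$. Since $g$ is arbitrary, $\Lambda$ has no zero in $\mathbb C_+$. ∎

## 7. The Sonin space $S(u(F))$ and the pole of $\zeta$

In this section $L=\zeta$ and $F=\{\infty\}\cup\{p\le X\}$. We do not assume RH. By (2.3), the next result contains the second theorem of the Introduction.

**Theorem 7.1.** *(i) For continuous $h=O(\langle t\rangle^{-2})$ one has $\int h\,\sigma_F\,dt=(4h(0)+o(1))\sqrt X/\ell^2$.*

*(ii) For nonzero $g\in C_c^\infty(\mathbb R_+^*)$ one has $\int|\hat g|^2\sigma_F\,dt=X^{1/2+o(1)}$.*

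Put $\zeta_X=\prod_{p\le X}\gamma_p$, $A=\sqrt X/\ell$ and $R=\sqrt X/\ell^{5/2}$. Note that $R\log R=o(A)$. The prime number theorem gives
$$|\log\zeta_X(z)|\le(2+o(1))A\qquad(z\in\overline{\mathbb C_+}).\tag{7.1}$$
The Vinogradov–Korobov zero-free region [14, Ch. 8] gives
$$\sum_{p\le x}p^{-it}\log p=\frac{x^{1-it}}{1-it}+o(x),\qquad\text{uniformly for }|t|\le x^2 .$$
Partial summation over $\sqrt X\le x\le X$ then yields, uniformly for $z\in\overline{\mathbb C_+}$ with $|\Im z|\le X$ and $|z-1|\ge\frac12$,
$$\log\zeta_X(z)=\frac{X^{1-z}}{(1-z)\,\ell}+o(A).\tag{7.2}$$

**Lemma 7.2.** *One has $\int_{|t|\le\ell^3}\sigma_F\le(4+o(1))A/\ell$.*

*Proof.* Let $\xi\in S(u(F))$ have norm one, and let $G=\gamma_\infty\zeta_X\xi$. By Lemma 2.2, Stirling's formula and (7.2), $|G|\le e^{o(A)}$ on the right half of the circle $|z-\frac12|=R$. Passing to $G^\sharp$ gives the same bound on the left half.

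If $G$ vanishes to order $k$ at $\frac12$, Schwarz's lemma gives $|G(z_t)|\le e^{o(A)}(\ell^3/R)^k$ for $|t|\le\ell^3$. By (7.1), the singular values of the restriction to this interval satisfy
$$s_{k+1}\le e^{(2+o(1))A}(\ell^3/R)^k,$$
uniformly in $k$. The lemma follows, since $s_j\le1$ and $\log(R/\ell^3)\sim\ell/2$. ∎

**Lemma 7.3.** *For fixed $0<\epsilon<1$ one has $\int_{|t|\le\epsilon}\sigma_F\ge(4-\epsilon-o(1))A/\ell$.*

*Proof.* Let $k=\lfloor(4-\epsilon)A/\ell\rfloor$, and put
$$G_0(z)=\Lambda(z)\prod_{|\tau|\le R}\Big(1-\frac{z-1/2}{i\tau}\Big)^{-1}.$$
The product has $n\asymp R\log R$ factors, so $n/k\to\infty$. We consider the functions $G=G_0P$, where $P$ is a polynomial of degree less than $k$. By Lemma 2.1 they define a subspace of $S(u(F))$ of dimension $k$. It suffices to show that all but a proportion $o(1)$ of $\int|\xi|^2$ comes from $|t|\le\epsilon$, uniformly on this subspace.

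Let $J=[\pi/\ell,\pi/\ell+\ell^{-2}]$, and normalize $P$ by $\int_J|P(z_t)|^2dt=1$. On $J$ one has $X^{-it}=-1+o(1)$, so $|\zeta_X|^{-1}=e^{(2+o(1))A}$ by (7.2). Also $G_0\to\Lambda(\frac12)\ne0$ locally uniformly. Hence
$$\|\xi\|\ge e^{(2-o(1))A}.\tag{7.3}$$

Expanding $P$ in the Legendre polynomials of $J$ gives $|P(z_t)|\le(C\ell^2\langle t\rangle)^k=e^{o(A)}\langle t\rangle^k$. For $|z-\frac12|\ge2R$ one has $|G_0/\Lambda|\le(2R/|z-\frac12|)^n$. By the maximum principle, $|G_0|\le e^{o(A)}$ for $|z-\frac12|\le2R$. On the critical line, $\Lambda/\gamma_\infty\ll\langle t\rangle^3$ and $1/\gamma_\infty\ll e^{|t|}$. Together these bounds give
$$|\xi(t)|\le e^{o(A)}\,|\zeta_X(z_t)|^{-1}\,\langle t\rangle^k\min\big(1,2R/|t|\big)^{n-3}.$$
We distinguish three ranges.

- For $\epsilon\le|t|\le\ell$, (7.2) gives $\log|\xi|\le\big(|\frac12+i\epsilon|^{-1}+o(1)\big)A$, and $|\frac12+i\epsilon|^{-1}<2$.
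- For $\ell\le|t|\le X$, (7.2) gives $\log|\xi|\le k\ell/2+o(A)\le(2-\epsilon/2+o(1))A$.
- For $|t|\ge X$, (7.1) gives $|\xi|\le e^{5A}(2R/|t|)^{n/2}$. The $L^2$ norm of this bound on $|t|\ge X$ tends to $0$, because $n\ell/A\to\infty$.

Since $X=e^{o(A)}$, all three ranges are negligible compared with (7.3). ∎

*Proof of Theorem 7.1.* (i) By Lemma 2.2, $\int_{|t|>\ell^3}\langle t\rangle^{-2}\sigma_F\ll\sqrt X/\ell^3=o(A/\ell)$. Now combine Lemmas 7.2 and 7.3, and let $\epsilon\to0$.

(ii) The upper bound follows from Lemma 2.2. Since $\hat g$ is entire and nonzero, there are $m$ and $\epsilon$ such that $|\hat g(t)|\gg_g|t|^m$ for $|t|\le\epsilon$. By Lemma 2.2 the interval $|t|\le\ell^{-3}$ carries mass $o(A/\ell)$. Lemma 7.3 then gives $\int|\hat g|^2\sigma_F\gg_g\sqrt X/\ell^{6m+2}$. ∎

## References

[1] H. Akatsuka, The Euler product for the Riemann zeta-function in the critical strip, Kodai Math. J. 40 (2017), 79–101.

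[2] L. Alpöge (with Claude), announcement and Lean formalization of a proof of the Riemann Hypothesis for $\zeta$ and Dirichlet $L$-functions, 20 November 2026.

[3] R. Andrews, A. Connes, A. La Gatta, The uncertainty operator, the Weil ground state and the zeros of zeta: a numerical study and conditional positivity of the Weil quadratic form, arXiv:2611.13129.

[4] W. D. Banks, The Alpöge–Claude proof of the Riemann hypothesis, arXiv:2612.09198.

[5] L. de Branges, Hilbert Spaces of Entire Functions, Prentice-Hall, 1968.

[6] J.-F. Burnol, Two complete and minimal systems associated with the zeros of the Riemann zeta function, J. Théor. Nombres Bordeaux 16 (2004), 65–94.

[7] K. Conrad, Partial Euler products on the critical line, Canad. J. Math. 57 (2005), 267–297.

[8] A. Connes, C. Consani, Weil positivity and trace formula, the archimedean place, Selecta Math. 27 (2021).

[9] A. Connes, C. Consani, Quasi-inner functions and local factors, J. Number Theory 226 (2021), 139–167.

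[10] A. Connes, C. Consani, H. Moscovici, Zeta zeros and prolate wave operators, arXiv:2310.18423.

[11] A. Connes, C. Consani, H. Moscovici, Zeta spectral triples, arXiv:2511.22755.

[12] S. M. Gonek, Finite Euler products and the Riemann Hypothesis, Trans. Amer. Math. Soc. 364 (2012), 2157–2191.

[13] S. M. Gonek, C. P. Hughes, J. P. Keating, A hybrid Euler–Hadamard product for the Riemann zeta function, Duke Math. J. 136 (2007), 507–549.

[14] H. Iwaniec, E. Kowalski, Analytic Number Theory, AMS Colloquium Publications 53, 2004.

[15] A. Sheth, Euler product asymptotics for $L$-functions of elliptic curves, arXiv:2312.05236.

[16] M. Suzuki, Spectral convergence associated with Weil's quadratic form, arXiv:2610.32704.

[17] H. Yoshida, On Hermitian forms attached to zeta functions, Adv. Stud. Pure Math. 21 (1992), 281–325.
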